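\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[Composition factors of order $p$]{A short proof of the bound on composition factors of order $p$ in completely reducible groups}
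\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giudici, Glasby, Li and Verret found a sharp upper bound for the number of composition factors of order $p$ in a completely reducible linear group over a finite field of characteristic $p$. We give a short proof of their theorem. Quasisimple subnormal subgroups are removed by a Frattini argument, so that neither Aschbacher's theorem nor any information on the representations of simple groups is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Groups are finite throughout. For a prime $p$, we write $c_p(G)$ for the multiplicity of the cyclic group of order $p$ as a composition factor of $G$. This note gives a new proof of the following result of Giudici, Glasby, Li and Verret~\cite[Theorem~1]{GGLV}.

\begin{theorem}\label{T1}
Let $q=p^f$ with $p$ prime, and let $G\le\GL(d,q)$ be completely reducible, with $r$ irreducible summands. Then
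\begin{equation}\label{E1}
 c_p(G)\le\frac{\eps_qd-r}{p-1},\quad\textup{where }\eps_q=
 \begin{cases}
  \frac43&\textup{if $p=2$ and $f$ is even,}\\
  \frac{p}{p-1}&\textup{if $p$ is a Fermat prime,}\\
  1&\textup{otherwise.}
 \end{cases}
\end{equation}
\end{theorem}

Here a \emph{Fermat prime} is an odd prime $p$ for which $p-1$ is a power of $2$. We reserve the word \emph{component} for a subnormal quasisimple subgroup.

The proof in~\cite{GGLV} goes through the nine classes of Aschbacher's theorem. For nearly simple groups it uses the Landazuri--Seitz bounds, the Hiss--Malle tables, and calculations with root elements. The proof below needs none of these, and it has no separate tensor product, subfield or classical cases. It still relies on the classification of finite simple groups, but only in Lemma~\ref{L:simple}, which concerns automorphisms and does not involve a module.

Several ingredients come from earlier work. Our induction hypothesis is the closing corollary of~\cite{GGLV}. Subsections~\ref{SS1} and~\ref{SS2} condense the first three cases of that paper, and Lemma~\ref{L:Sp} is an inequality from its $\mathcal C_6$ case, proved here by a different argument. The use of Clifford theory in place of Aschbacher's theorem follows Guralnick, Mar\'oti and Pyber~\cite{GMP} and Mar\'oti and Skresanov~\cite{MS}; the latter paper obtains an asymptotic extension of Theorem~\ref{T1}, taking that theorem as an input. The analysis of the Fitting subgroup in Subsection~\ref{SS3} is classical~\cite[Chapter~I]{MW}. Related earlier bounds are due to Wolf~\cite{W}, for $p$-soluble groups, and to Aschbacher and Guralnick~\cite{AG}, for abelian quotients. Passing to a Sylow normaliser is also an old device. What we add is a way to do so without weakening the bound.

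Section~\ref{S2} contains two lemmas, and Section~\ref{S3} gives examples that illustrate the argument but are not part of it. Theorem~\ref{T1} is proved in Section~\ref{S4}. The main idea is to replace a group $G$ that has components by the normaliser $H$ of a Sylow subgroup of a product of components. Some factors of order $p$ may be lost on passing to $H/O_p(H)$. When this happens, the natural module has so many $H$-composition factors that the term $-r$ in~\eqref{E1} makes up for the loss. We end with Corollary~\ref{Cor}, the form of the theorem for arbitrary linear groups.

\section{Preliminaries}\label{S2}

Fix a prime $p$, and let $v_p$ be the $p$-adic valuation. The function $c_p$ is additive on extensions, and $c_p(G)\le v_p(|G|)$. If $M$ and $N$ are normal in $G$, then $M/(M\cap N)$ is isomorphic to a normal subgroup of $G/N$, so
\begin{equation}\label{E:sub}
 c_p(G/(M\cap N))\le c_p(G/M)+c_p(G/N).
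\end{equation}
By Legendre's formula, $(p-1)v_p(n!)$ is $n$ minus the sum of the base-$p$ digits of $n$. Hence, for $n\ge1$,
\begin{equation}\label{E:Leg}
 (p-1)v_p(n!)\le n-1,\quad\text{and}\quad (p-1)v_p(n!)\le n-2\ \text{ if $n$ is not a power of $p$.}
\end{equation}

\begin{lemma}\label{L:Sp}
Let $q$ be a power of $p$, let $s$ be a prime dividing $q-1$, and let $e=s^m$ with $m\ge1$. Then $(p-1)v_p(|\Sp(2m,s)|)\le\eps_qe-1$.
\end{lemma}

\begin{proof}
Put $\Pi=\prod_{i=1}^m(s^i-1)(s^i+1)$. As $s\ne p$, we must bound $v=v_p(\Pi)$. If $e=4$, then $\Pi=3^2\cdot5$ and the claim is immediate, so let $e\ne4$. The $2m$ factors $s^i\pm1$ are distinct positive integers not exceeding $e+1$, except that $3$ occurs twice when $s=2$ and $m\ge3$. In that case replace one $3$ by $6$, which does not change $v$. Thus $v\le v_p((e+1)!)$.

By~\eqref{E:Leg}, we are done unless $e+1$ is a power of $p$. In that case $p-1$ divides $e$, and we still have $(p-1)v\le e$, which suffices if $(\eps_q-1)e\ge1$. If $p$ is odd, then $s=2$, so $p$ is a Fermat prime and $(\eps_q-1)e=e/(p-1)\ge1$. If $p=2$ and $s=3$, then $q$ is an even power of $2$ and $(\eps_q-1)e=e/3\ge1$. Finally, if $p=2$ and $s\ge5$, then no factor $s^i\pm1$ equals $2$, so $\Pi$ divides $(e+1)!/2$ and $v\le e-1$.
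\end{proof}

We identify a nonabelian simple group with its group of inner automorphisms. Let $T$ be a simple group of Lie type in characteristic $\ell$, other than the Tits group. Let $S$ be a Sylow $\ell$-subgroup of $T$, and write $N_T(S)=SD$ with $D$ a Cartan subgroup. We use the following standard facts.
\begin{enumerate}[{\rm (i)}]
\item $C_{\Aut(T)}(S)$ is an $\ell$-group \cite[Corollary~3.1.4]{GLS}.
\item $\Aut(T)$ has a normal subgroup $Y=(T\widehat D)\rtimes\Phi$, where $\widehat D\ge D$ is the abelian $\ell'$-group of diagonal automorphisms and $\Phi=\langle\varphi\rangle$ is the cyclic group of field automorphisms. Both $\widehat D$ and $\Phi$ normalise $S$, and $\varphi$ normalises $\widehat D$ and acts on $D$ as the $\ell$th power map. The index of $Y$ in $\Aut(T)$ is $6$ for type $\mathrm D_4$. It is $2$ for types $\mathrm A_i$ ($i\ge2$), $\mathrm D_i$ ($i\ge5$) and $\mathrm E_6$, for $\mathrm B_2$ and $\mathrm F_4$ when $\ell=2$, and for $\mathrm G_2$ when $\ell=3$. It is $1$ for all other types, including the twisted ones \cite[Theorems~2.5.1 and~2.5.12]{GLS}.
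\item Let $n=|\Phi|$. Then $D$ has an element of order $(\ell^n-1)/k$, where either $k\le2$, or $k=3$ and $T=\PSU(3,\ell^{n/2})$. Indeed, $D$ is cyclic of order $\ell^n-1$ for types ${}^2\mathrm B_2$ and ${}^2\mathrm G_2$, and cyclic of order $(\ell^n-1)/\gcd(3,\ell^{n/2}+1)$ for type ${}^2\mathrm A_2$. In every other type, some pair of opposite root subgroups generates a copy of $\SL(2,\ell^n)$ or $\PSL(2,\ell^n)$ whose diagonal subgroup lies in $D$ (see \cite[\S2.4]{GLS}).
\end{enumerate}

\begin{lemma}\label{L:simple}
For each nonabelian simple group $T$ there is a prime divisor $\ell$ of $|T|$ with the following property. Let $S$ be a Sylow $\ell$-subgroup of $T$, and let $X$ be a $p$-subgroup of $\Aut(T)$ that normalises $S$ and is normalised by $N_T(S)$. If $X\not\le T$, then $\ell=p$, $|XT:T|=p$, and $S$ has nilpotency class at least $p$.
\end{lemma}

\begin{proof}
If $T$ is $\alt(n)$ with $n\ge7$, a sporadic group or the Tits group, take $\ell=2$. Here $|\Out(T)|\le2$, and $S$ is nonabelian except when $T=\mathrm J_1$, for which $\Out(T)=1$. The claim follows.

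Otherwise $T$ is of Lie type, and we take $\ell$ to be its characteristic. If $\ell\ne p$, then $[X,S]\le X\cap S=1$, so $X=1$ by~(i). Suppose that $\ell=p$, and let $B=N_T(S)=SD$. Then $[X,B]\le X\cap B\le S$, so $X$ centralises $B/S\cong D$.

No element of order $p$ in $\Phi$ centralises $D$. For otherwise $p$ divides $n$, and $\varphi^{n/p}$, which acts as the $q_0$th power map with $q_0=p^{n/p}$, is trivial on $D$. By~(iii), $k\ge(q_0^p-1)/(q_0-1)\ge q_0+1\ge3$. This forces $k=3$ and $q_0=p=2$, so $T=\PSU(3,2)$, which is not simple.

Now let $x\in X\cap Y$. Since $N_Y(S)=(S\widehat D)\rtimes\Phi$, we can write $x=y\psi$ with $y\in S\widehat D$ and $\psi$ a $p$-element of $\Phi$. Both $x$ and $y$ centralise $B/S$, hence so does $\psi$, and therefore $\psi=1$. Thus $x$ is a $p$-element of $S\widehat D$, so $x\in S$. It follows that $XT/T$ embeds in $\Aut(T)/Y$.

If $X\not\le T$, then (ii) shows that $|XT:T|=p$, and that either $p=2$ and $T$ is untwisted of rank at least $2$, or $p=3$ and $T$ has type $\mathrm D_4$. By Chevalley's commutator formula, $S$ is nonabelian in the first case (the group $\mathrm B_2(2)$ is not simple), and has class at least $3$ in the second.
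\end{proof}

\section{Examples}\label{S3}

\begin{example}
The following groups, taken from~\cite[Section~3]{GGLV}, are irreducible and attain the bound~\eqref{E1}:
\begin{itemize}
\item $\Gamma\mathrm L(1,p^p)\le\GL(p,q)$, when $\eps_q=1$;
\item $\GU(3,2)\le\GL(3,q)$, when $q$ is an even power of $2$;
\item $2^{1+2m}_-\rtimes\mathrm C_p\le\GL(p-1,q)$, when $p=2^m+1$ is a Fermat prime.
\end{itemize}
So do their iterated wreath products with $\mathrm C_p$. The last two families show that the exceptions in Lemma~\ref{L:Sp} are needed.
\end{example}

\begin{example}
Let $T=\SL(3,2)$, and let $G=\Aut(T)$ act on the irreducible $8$-dimensional module of trace zero matrices over $\F_2$. The normaliser $H$ in $G$ of a Sylow $2$-subgroup of $T$ is a $2$-group. Thus $c_2(G)=1$ but $c_2(H/O_2(H))=0$, and a factor of order $2$ has been lost. On the other hand, the module has eight $H$-composition factors. This is why we keep track of $r$ even for groups that are not completely reducible.
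\end{example}

\section{Proof of Theorem~\ref{T1}}\label{S4}

Let $q$ be any power of $p$, let $V=(\F_q)^d$ with $d\ge1$, and let $G$ be any subgroup of $\GL(V)$. Let $r$ be the composition length of the $G$-module $V$. We prove that
\begin{equation}\label{E:main}
 (p-1)\,c_p(G/O_p(G))\le\eps_qd-r,
\end{equation}
by induction on $d+|G|$, for all $q$ simultaneously. Recall that $O_p(G)$ is the intersection of the kernels of $G$ on the composition factors of $V$. In particular, $O_p(G)=1$ when $G$ is completely reducible, so~\eqref{E:main} implies Theorem~\ref{T1}.

\subsection{$G$ is reducible}\label{SS1}
Suppose that $r\ge2$. Let $G_1,\dots,G_r$ be the irreducible groups induced on the composition factors of $V$, of dimensions $d_1,\dots,d_r$. By~\eqref{E:sub} and induction,
\[
 (p-1)c_p(G/O_p(G))\le\sum_{i=1}^r(p-1)c_p(G_i)\le\sum_{i=1}^r(\eps_qd_i-1)=\eps_qd-r.
\]
From now on $G$ is irreducible, and we must show that $(p-1)c_p(G)\le\eps_qd-1$. By Clifford's theorem, every subnormal subgroup $N$ of $G$ is completely reducible. Hence $O_p(N)=1$, and the $\F_q$-span $\F_q[N]$ of $N$ in $\End(V)$ is a semisimple algebra.

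\subsection{$G$ is imprimitive or semilinear}\label{SS2}
Suppose that, for some normal subgroup $N$, the centre $K$ of $\F_q[N]$ is larger than $\F_q$. Then $K$ is a direct product of fields, and $G$ permutes these fields transitively because $V$ is irreducible. So $K\cong(\F_{q^b})^a$ with $ab>1$. Correspondingly $V=V_1\oplus\dots\oplus V_a$, where each $V_i$ is an $\F_{q^b}$-space of the same dimension $n$, and $d=abn$.

Let $G_0=C_G(K)$. The group $G/G_0$ faithfully permutes the $ab$ homomorphisms of $\F_q$-algebras $K\to\overline{\F}_q$, so $(p-1)c_p(G/G_0)\le ab-1$ by~\eqref{E:Leg}. If $n=1$, then $G_0\le K^\times$ is a $p'$-group and we are done. Let $n\ge2$, and view $G_0$ as a subgroup of $\GL(an,q^b)$ preserving each $V_i$. Induction applies, since $an<d$ if $b>1$ and $G_0<G$ if $a>1$. It gives
\[
 (p-1)c_p(G)\le(ab-1)+(\eps_{q^b}an-a)=a(b-1+\eps_{q^b}n)-1.
\]
It remains to see that $b-1+\eps_{q^b}n\le\eps_qbn$. For $b=1$ this is an equality. For $b\ge2$ it follows from $\eps_q\ge1$, $\eps_{q^b}\le\eps_q+1/3$ and $(b-1)(n-1)\ge n/3$.

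We may therefore assume that
\begin{equation}\label{E:cent}
 \Z(\F_q[N])=\F_q\quad\text{for every normal subgroup $N$ of $G$.}
\end{equation}
In particular, every abelian normal subgroup of $G$ consists of scalars.

\subsection{$G$ has no components}\label{SS3}
Let $F$ be the Fitting subgroup of $G$. It is a $p'$-group, and $C_G(F)\le F$ since there are no components. Its centre $Z$ consists of scalars. If $F$ had class $c\ge3$, then the term $\gamma_{c-1}(F)$ of its lower central series would be abelian, normal in $G$ and not scalar. Hence $F/Z$ is abelian, and commutation defines a nondegenerate $G$-invariant alternating form $F/Z\times F/Z\to\F_q^\times$.

Let $s$ be a prime dividing $|F:Z|$, and let the Sylow $s$-subgroup $E_s$ of $F/Z$ have exponent $s^k$. If $k\ge2$, then $2(k-1)\ge k$, so the form is trivial on the group of $s^{k-1}$th powers in $E_s$. The preimage of this group in $F$ is then abelian, normal in $G$ and not scalar, a contradiction. Thus $E_s$ is a symplectic space over $\F_s$, say of dimension $2m_s$, and $s$ divides $q-1$.

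Coset representatives for $Z$ in $F$ are eigenvectors, with distinct characters, for the conjugation action of $F$ on $\End(V)$. They are therefore linearly independent, so $|F:Z|\le d^2$, that is, $\prod_ss^{m_s}\le d$.

A $p$-element of $G$ that centralises $F/Z$ also centralises $Z$. By coprime action it centralises $F$, and so it is trivial. Hence a Sylow $p$-subgroup of $G$ embeds in $\prod_s\Sp(2m_s,s)$, and Lemma~\ref{L:Sp} gives
\[
 (p-1)c_p(G)\le\sum_s(\eps_qs^{m_s}-1)\le\eps_qd-1.
\]
The last inequality is clear if the sum is empty. Otherwise it holds because a sum of integers greater than $1$ is at most their product.

\subsection{$G$ has a component}\label{SS4}
Let $L_1,\dots,L_t$ be the $G$-conjugates of a component, and let $N=L_1\cdots L_t$. The $L_i$ commute with each other, and the simple groups $T_i=L_i/\Z(L_i)$ are all isomorphic. As $\Z(N)$ consists of scalars, it is a $p'$-group, so $c_p(N)=0$.

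Take the prime $\ell$ given by Lemma~\ref{L:simple} for $T_1$. Let $U$ be a Sylow $\ell$-subgroup of $N$. Then $U=U_1\cdots U_t$, where $U_i=U\cap L_i$ maps onto a Sylow $\ell$-subgroup $S_i$ of $T_i$. Put
\[
 H=N_G(U)\quad\text{and}\quad Q=O_p(H),
\]
and let $r_H$ be the composition length of $V$ as an $H$-module. We have $H<G$ since $S_i$ is not normal in $T_i$, and $G=NH$ by the Frattini argument. So $QN$ is normal in $G$, and $G/QN$ is a quotient of $H/Q$. Applying induction to $H$, we obtain
\begin{equation}\label{E:Fr}
 (p-1)c_p(G)\le\eps_qd-r_H+(p-1)\log_p|Q:Q\cap N|.
\end{equation}

To estimate the last term, let $C=C_G(N)$. Since $O_p(C)=1$ and $\Z(N)$ is a central $p'$-subgroup of $C$, the group $NC/N\cong C/\Z(N)$ has no nontrivial normal $p$-subgroup. But $(Q\cap NC)N/N$ is a normal $p$-subgroup of it. Hence $Q\cap NC=Q\cap N$.

Let $Q_0$ be the kernel of the action of $Q$ on $\{L_1,\dots,L_t\}$, and let $X_i\le\Aut(T_i)$ be the group induced by $Q_0$. As $L_i$ is perfect, an automorphism of $L_i$ that is trivial on $T_i$ is trivial. So an element of $Q_0$ that induces an inner automorphism on every $T_i$ lies in $NC$, and hence in $N$. Therefore
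\begin{equation}\label{E:loss}
 |Q:Q\cap N|\le|Q:Q_0|\prod_{i=1}^t|X_iT_i:T_i|.
\end{equation}
The $p$-group $X_i$ normalises $S_i$. It is also normalised by $N_{T_i}(S_i)$, because this group is the image of $N_{L_i}(U_i)\le H$, and $Q_0$ is normal in $H$. Thus Lemma~\ref{L:simple} applies to $X_i$.

Suppose first that $\ell\ne p$. Then $[Q,U]\le Q\cap U=1$. Since $L_i$ is the only component containing the nonscalar group $U_i$, we get $Q=Q_0$. Also $X_i\le T_i$ for all $i$, by Lemma~\ref{L:simple}. So $Q\le N$ by~\eqref{E:loss}, and~\eqref{E:Fr} gives the required bound.

Suppose now that $\ell=p$, and let $m\ge1$ be the nilpotency class of $U_i\cong S_i$. Lemma~\ref{L:simple} shows that $(p-1)\log_p|X_iT_i:T_i|\le m-1$, and $Q/Q_0$ embeds in $\sym(t)$. By~\eqref{E:Leg} and~\eqref{E:loss},
\[
 (p-1)\log_p|Q:Q\cap N|\le(t-1)+t(m-1)=tm-1.
\]
In view of~\eqref{E:Fr}, it is enough to show that $r_H\ge tm$.

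For each $i$, some product $a_i=(u_1-1)\cdots(u_m-1)$ with $u_1,\dots,u_m\in U_i$ is nonzero. Otherwise $U_i$ would act trivially on the factors of a chain of subspaces of $V$ of length $m$, and so would have class less than $m$. The centre of the semisimple algebra $\F_q[L_i]$ is central in $\F_q[N]$, so $\F_q[L_i]$ is simple by~\eqref{E:cent}. If $0\ne b\in\End(V)$ commutes with $L_i$, then $\{x\in\F_q[L_i]:bx=0\}$ is a proper two-sided ideal, and therefore $ba_i\ne0$. Applying this for $i=1,\dots,t$ in turn gives $a_1\cdots a_t\ne0$.

We have found a nonzero product of $tm$ elements $u-1$ with $u\in U$. However, $U\le O_p(H)$ acts trivially on each $H$-composition factor of $V$, so every product of $r_H$ such elements is zero. Hence $r_H>tm$. This proves~\eqref{E:main}, and with it Theorem~\ref{T1}.\hfill\qed

\medskip

The induction has also recovered the closing corollary of~\cite{GGLV}.

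\begin{corollary}\label{Cor}
Let $q$ be a power of $p$, and let $G$ be any subgroup of $\GL(d,q)$ whose natural module has composition length $r$. Then $c_p(G/O_p(G))\le(\eps_qd-r)/(p-1)$.
\end{corollary}

\begin{proof}
This is~\eqref{E:main}.
\end{proof}

\end{document}
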